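\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
 \newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CE}{{\mathcal E}}
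\newcommand{\CG}{{\mathcal G}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CU}{{\mathcal U}}

\begin{document}
\title{\bf Local well-posedness and finite time blow-up for the
Taylor--Melcher leaky dielectric model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two viscous, weakly conducting liquids whose interface carries a
convected electric charge. We prove that this free boundary problem is
locally well posed for arbitrarily large charges, and that its smooth
solutions can blow up in finite time. We also treat an undeformable,
initially uncharged spherical drop whose charge relaxation time exceeds that
of the ambient liquid. Every sufficiently strong uniform field is shown to
produce a singularity in finite time, as computations had suggested.
\end{abstract}

\section{Introduction}\label{sec:1}

The leaky dielectric model describes the slow motion of two immiscible,
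weakly conducting liquids in an electric field. We formulate it in two
geometries:
\[
\text{(I)}\quad \Omega=\BR^3,\qquad\qquad
\text{(II)}\quad \Omega=\BT^2\times(-1,1),\quad \BT=\BR/2\pi{\mathbb Z}.
\]
Let $\Gamma\subset\Omega$ be a compact connected $C^\infty$ surface which
divides $\Omega$ into two domains $\Omega_\pm$. In case (I), $\Omega_+$ is
the bounded one. Let $\bn$ be the unit normal pointing into $\Omega_-$. At
time $t$ the liquids fill domains $\Omega_{t\pm}$, separated by
\[
\Gamma_t=\{y+h(y,t)\bn(y)\mid y\in\Gamma\},
\]
whose unit normal is $\bn_t$. We write $[[f]]=f_+-f_-$ for the jump across
the interface. The unknowns are the height $h$, the surface charge density
$q$, the electric potential $\phi$, the velocity $\bv$ and the pressure $p$.
They satisfy
\begin{equation}\label{tm}\left\{\begin{aligned}
&\Delta\phi=0,\quad \DV\bT(\bv,p)=0,\quad \dv\bv=0
 &&\text{in $\Omega_{t\pm}$},\\
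&[[\phi]]=0,\quad [[\eps\pd_{\bn_t}\phi]]=q,\quad [[\bv]]=0
 &&\text{on $\Gamma_t$},\\
&[[(\bT(\bv,p)+\bT_M(\bE))\bn_t]]=\gamma H(\Gamma_t)\bn_t,\quad
 V_{\Gamma_t}=\bv\cdot\bn_t &&\text{on $\Gamma_t$},\\
&D_tq+q\dv_{\Gamma_t}\bv+[[\sigma\pd_{\bn_t}\phi]]=0
 &&\text{on $\Gamma_t$},
\end{aligned}\right.\end{equation}
with $h$ and $q$ prescribed at $t=0$. Here $\bE=-\nabla\phi$ is the electric
field, and
\[
\bT(\bv,p)=\mu\bD(\bv)-p\bI,\quad \bD(\bv)=\nabla\bv+(\nabla\bv)^\top,\quad
\bT_M(\bE)=\eps(\bE\otimes\bE-\tfrac12|\bE|^2\bI).
\]
Further, $D_t$ is the material derivative, $V_{\Gamma_t}$ is the normal
velocity, and $H(\Gamma_t)\bn_t=\Delta_{\Gamma_t}x$. The permittivities
$\eps=\eps_\pm$, conductivities $\sigma=\sigma_\pm$, viscosities
$\mu=\mu_\pm$ and surface tension $\gamma$ are positive constants. In case
(I) a uniform field is applied, so that $\phi+E_\infty x_3$, $\bv$ and $p$
vanish at infinity. In case (II) we impose $\phi=0$ and $\bv=0$ on
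$x_3=\pm1$.

A drop with strong surface tension is usually treated as undeformable. Then
$\Gamma_t=\Gamma$, and the third line of \eqref{tm} is replaced by its
tangential part and the impermeability condition:
\begin{equation}\label{fixed}
[[\bT(\bv,p)\bn]]_\tau=q\bE_\tau,\qquad \bv\cdot\bn=0\qquad\text{on $\Gamma$}.
\end{equation}
The subscript $\tau$ denotes the tangential component. We call the resulting
system the \emph{fixed interface problem}.

This paper shows that \eqref{tm} is locally well posed, and that smooth
solutions of both problems develop singularities. The results are stated in
Subsect.~\ref{sec:2.3}.

The model is due to Taylor \cite{Ta} and Melcher and Taylor \cite{MT}; see
\cite{Sa} for a review and \cite{MY} for a formal derivation. Taylor's theory
for weak fields neglects the convection of charge. Lanauze, Walker and Khair
\cite{LWK} included it in computations for an initially uncharged oblate drop.
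Above a critical field the charge profile steepened at the equator until the
computation failed. Das and Saintillan \cite{DS} met the same breakdown. The
closest earlier work is that of Peng, Brand\~ao, Yariv and Schnitzer
\cite{PBYS}, on the fixed interface problem for a circular drop in the plane.
By local analysis and numerics they found steady states whose charge density
diverges like the power $-1/3$ of the distance from the equator. They named
the spherical drop and unsteady blow-up as further problems. Numerical
evidence for finite time blow-up of the circular drop was then announced in
\cite{APS}. We know of no earlier proof of local existence for \eqref{tm}, or
of singularity formation for either problem.

Our existence proof uses the iteration which Frolova and Shibata \cite{FS}
introduced for two phase magnetohydrodynamics. They compute the new interface
first and insert it into the equations for the field. This removed a gap
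between the regularities of fluid and field which was needed in \cite{PS}. In
\eqref{tm} the curvature enters the charge equation at top order, with the
large coefficient $q$. The same ordering deals with this term, and lets the
initial normal and the initial charge have equal regularity (see
\eqref{it1} and \eqref{it2}). As in \cite{PS,FS}, a large drift term is kept
in the linear part.

The blow-up proofs are by contradiction. The electric energy bounds the time
integral of the viscous dissipation. A smooth flow cannot carry charge out of
a material region, and we show that the charge of such a region forces a
lower bound on the dissipation. A monotone energy was played against a
transported quantity by Kiselev and Yao \cite{KY}, to prove growth of norms
for the porous media equation. The charge balance of a hemisphere is a time
dependent form of a balance in \cite[Sect.~II]{PBYS}. The new ingredients are
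the lower bounds \eqref{L4} and \eqref{key}. Both come from the classical
complex form of the Maxwell stress.

We close this section with notation. Let $\Lambda=(1-\Delta_\Gamma)^{1/2}$,
let $H^a$ be the $L_2$ Sobolev space on $\Gamma$, and let $P_j$, $j\ge0$, be
the spectral projection of $\Lambda$ for $[2^j,2^{j+1})$. We put
\[
X^r=B^r_{2,1}(\Gamma),\qquad \|f\|_r=\sum_j2^{jr}\|P_jf\|_{L_2},
\]
and write $L_pX^r$ for $L_p((0,T),X^r)$. Recall that
$X^r=(H^a,H^b)_{\theta,1}$ if $r=(1-\theta)a+\theta b$, $a\ne b$, $0<\theta<1$.
For $r>1$, smooth functions act smoothly on $X^r$ by composition. We use the
following standard inequalities on $\Gamma$ (see \cite{BCD,MTa}), in which $V$
is a tangent field and $A$ is a pseudodifferential operator of order zero:
\begin{align}
\|fg\|_r&\le C\|f\|_a\|g\|_r &&(a>1,\ 0<r\le a),\label{prod}\\
\|[\Lambda^a,V\cdot\nabla_\Gamma]f\|_{L_2}&\le C\|V\|_{H^b}\|f\|_{H^a}
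 &&(b>2,\ 0\le a\le b),\label{comm}\\
\|Af\|_{L_\infty}&\le C(1+\|f\|_{L_\infty})\log(e+\|f\|_{H^2}).\label{log}
\end{align}
The letters $C$ and $c$ denote positive constants which may vary from line to
line.

\section{Hanzawa transform and main results}\label{sec:2}

\subsection{Hanzawa transform}

Let $U\Subset\Omega$ be a tubular neighbourhood of $\Gamma$, and let
$\tilde\bn\in C_0^\infty(U)$ extend $\bn$. Let $h\mapsto H_h$ be a linear
extension operator which is bounded from $X^{r+1}$ to $B^{r+3/2}_{2,1}(U)$ for
$r>1$. If $\|h\|_{r+1}$ is small, then
\[
\Xi_h(y)=y+H_h(y)\tilde\bn(y)
\]
is a $C^1$ diffeomorphism of $\Omega$ which maps $\Gamma$ onto $\Gamma_t$. Let
$J_h$ be its surface Jacobian on $\Gamma$. In place of $q$ we use the charge
per unit reference area,
\[
m=J_h\,q\circ\Xi_h .
\]

\subsection{Equations on the reference surface}

By Lemma \ref{lem:ell} below, $(h,m)$ determines the potential. It therefore
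determines the force
\[
\bg=J_h\bigl(\gamma H(\Gamma_t)\bn_t-[[\bT_M(\bE)\bn_t]]\bigr)\circ\Xi_h
\]
and the interface velocity $\bu=\bv\circ\Xi_h|_\Gamma=S(h)\bg$. Write the path
of a particle of the interface as $y(t)+h(y(t),t)\bn(y(t))$.
Differentiation gives
\[
\dot y=V:=(\bI+h\nabla_\Gamma\bn)^{-1}\bu_\tau,\qquad
\pd_th+V\cdot\nabla_\Gamma h=\bn\cdot\bu .
\]
The last line of \eqref{tm} says that the charge of a material patch changes
only through the Ohmic current. Hence \eqref{tm} is equivalent to
\begin{equation}\label{red}\left\{\begin{aligned}
\pd_th+V(h,m)\cdot\nabla_\Gamma h+c_0\Lambda h&=F(h,m),\\
\pd_tm+\dv_\Gamma(mV(h,m))&=G(h,m),\\
(h,m)|_{t=0}&=(h_0,m_0),
\end{aligned}\right.\end{equation}
where
\[
c_0=\frac{\gamma}{2(\mu_++\mu_-)},\qquad F=\bn\cdot\bu+c_0\Lambda h,\qquad
G=-J_h[[\sigma\pd_{\bn_t}\phi]]\circ\Xi_h .
\]
In the same way, the fixed interface problem is equivalent to
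\begin{equation}\label{redfix}
\pd_tq+\dv_\Gamma(qV)+[[\sigma\pd_\bn\phi]]=0,\qquad V=\CN(q\bE_\tau),\qquad
q|_{t=0}=q_0 .
\end{equation}
Here $\CN$ maps a tangential force to the boundary value of the Stokes flow
with $\bv\cdot\bn=0$ which it drives.

\subsection{Statement of the theorems}\label{sec:2.3}

\begin{thm}\label{thm:lwp}
Let $s>2$. There are $0<\eta_0<\eta$, and for every $B\ge1$ a time $T>0$, with
the following property. If $\|h_0\|_{s+1}\le\eta_0$ and $\|m_0\|_s\le B$, then
\eqref{red} has a solution
\[
h\in C([0,T],X^{s+1})\cap L_1X^{s+2},\qquad m\in C([0,T],X^s),\qquad
\|h\|_{L_\infty X^{s+1}}\le\eta .
\]
On any time interval there is at most one solution in this class. The map
$(h_0,m_0)\mapsto(h,m)$ is Lipschitz continuous in the corresponding norms with
$s$ replaced by $s-1$.
\end{thm}

Every smooth initial interface is covered, since it can be taken as $\Gamma$,
with $h_0=0$.

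\begin{prop}\label{prop:fix}
For $q_0\in C^\infty(\Gamma)$, problem \eqref{redfix} has a unique smooth
solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then
\begin{equation}\label{blow}
\int_0^{T_*}\|\bE_\pm(t)\|_{L_\infty(\Gamma)}^2\,dt=\infty,
\end{equation}
where $\|\bE_\pm\|$ is the sum of the norms of the two traces.
\end{prop}

The next theorem concerns the full free boundary problem.

\begin{thm}\label{thm:flat}
In case {\rm(II)}, let $\Gamma=\{x_3=0\}$, $\eps_\pm=\eps$ and $\mu_\pm=\mu$.
Let $\sigma_\pm$ and $\gamma$ be arbitrary. Let $h_0=0$, and let
$q_0=q_0(x_1)$ be smooth with mean zero and potential $\phi_0$. Put
\[
M_0=\max_{a,b}\Bigl|\int_a^bq_0\,dx_1\Bigr|,\qquad
\CE_0=\frac12\int_\BT q_0\phi_0\,dx_1 .
\]
There is an absolute constant $C_*$ such that, if
\begin{equation}\label{large}
M_0^4>C_*\,\eps\mu(\sigma_++\sigma_-)\,\CE_0,
\end{equation}
then the solution of \eqref{tm} is smooth on a finite interval $[0,T_*)$ and
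satisfies \eqref{blow}. Its interface stays flat.
\end{thm}

Condition \eqref{large} holds for all large multiples of any nonzero profile.
The last theorem concerns Taylor's drop.

\begin{thm}\label{thm:drop}
In case {\rm(I)}, consider the fixed interface problem on the unit sphere with
$q_0=0$. There are $E_1,E_2>0$, depending only on $\eps_\pm$, $\sigma_\pm$ and
$\mu_\pm$, such that the following hold.
\begin{itemize}
\item[\rm(i)] If $0<E_\infty\le E_1$, then $T_*=\infty$.
\item[\rm(ii)] If $\eps_+/\sigma_+>\eps_-/\sigma_-$ and $E_\infty\ge E_2$, then
$T_*\le2E_\infty^{-1/2}$ and \eqref{blow} holds.
\end{itemize}
\end{thm}

\begin{remark}
The inequality in (ii) is the condition of antiparallel polarization, under
which the singularities of \cite{PBYS} occur. Nothing else is assumed about
the two liquids. We do not determine the position or the rate of the blow-up.
Blow-up for a \emph{deformable} closed drop is not proved here.
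\end{remark}

\section{Linear theory}\label{sec:3}

\subsection{The stationary transmission problems}

\begin{lem}\label{lem:ell}
Let $r>1$. There is $\delta>0$ such that the following hold for
$\|h\|_{r+1}<\delta$.
\begin{itemize}
\item[\rm(i)] The charge $m\in X^r$ determines $\phi$ uniquely, and
$m\mapsto\bE_\pm\circ\Xi_h|_\Gamma$ is a bounded affine map from $X^r$ to
$X^r$.
\item[\rm(ii)] The Stokes problem with $[[\bv]]=0$ and
$J_h[[\bT(\bv,p)\bn_t]]\circ\Xi_h=\bg$ has a unique solution $\bv$ of finite
energy, and $S(h)\bg=\bv\circ\Xi_h|_\Gamma$ is bounded from $X^r$ to $X^{r+1}$.
\item[\rm(iii)] These maps are bounded and Lipschitz continuous functions of
$h\in X^{r+1}$ in the operator norms.
\end{itemize}
Moreover, $S(0)$ and $\CN$ are classical pseudodifferential operators of order
$-1$. The principal symbol of $f\mapsto\bn\cdot S(0)(f\bn)$ is
$1/(2(\mu_++\mu_-)|\xi|)$.
\end{lem}

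\begin{proof}
Let $Y$ be the algebra of functions which belong to $B^{r+1/2}_{2,1}$ on each
of $U\cap\Omega_\pm$. Pull back the weak formulations by $\Xi_h$. The
coefficients differ from those for $h=0$ by functions supported in
$\operatorname{supp}\tilde\bn$. These differences are smooth functions of $h$
with values in $Y$, and vanish at $h=0$.

Consider the problems for $h=0$ with an additional flux, stress and divergence
supported in that set. The Lax--Milgram theorem gives unique solutions of
finite energy. In case (I) one first subtracts the potential of the applied
field. In case (II) the divergence must have mean zero, and the perturbation
terms have this property by Piola's identity. Elliptic regularity for
transmission problems \cite{ADN,PrS} and real interpolation show that data in
$Y\times X^r$ give $(\nabla\phi,\nabla\bv,p)|_U\in Y$. A Neumann series and the
trace theorem now yield (i)--(iii).

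The maps between the Cauchy data of an elliptic system on a smooth surface are
classical pseudodifferential operators, with principal symbols given by the
half space problem \cite{HW}. In a half space, the decaying Stokes flow with
boundary value $e^{i\xi\cdot y}\bn$ has the purely normal traction
$2\mu|\xi|e^{i\xi\cdot y}\bn$. Adding the contributions of the two phases and
inverting gives the stated symbol.
\end{proof}

\subsection{Transport equations on $\Gamma$}

\begin{lem}\label{lem:tr}
Let $s>2$ and $T\le1$, and let $V$ be a tangent field with
$\|V\|_{L_1X^{s+1}}\le1$. There is $C_0\ge1$, independent of $V$ and $T$, such
that the following hold.
\begin{itemize}
\item[\rm(i)] For $r\in\{s-1,s\}$, the problem
$\pd_tk+\dv_\Gamma(kV)=G$, $k(0)=k_0$, has a unique solution in
$C([0,T],X^r)$, and
\[
\|k\|_{L_\infty X^r}\le C_0(\|k_0\|_r+\|G\|_{L_1X^r}).
\]
\item[\rm(ii)] For $r\in\{s,s+1\}$, the problem
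$\pd_t\rho+V\cdot\nabla_\Gamma\rho+c_0\Lambda\rho=F$, $\rho(0)=\rho_0$, has a
unique solution in $C([0,T],X^r)$, and
\[
\|\rho\|_{L_\infty X^r}+\|\rho\|_{L_1X^{r+1}}
\le C_0(\|\rho_0\|_r+\|F\|_{L_1X^r}).
\]
\end{itemize}
\end{lem}

Part (ii) is an $L_1$ maximal regularity estimate in the spirit of \cite{DG}.

\begin{proof}
Let $Q(t,t')$ be the evolution operator of
$\pd_t+V\cdot\nabla_\Gamma+c\Lambda$, where $c\in\{0,c_0\}$. By \eqref{comm} and
the energy method it exists, and
\begin{equation}\label{en}
\|Q(\cdot,t')f\|_{L_\infty H^a}+c^{1/2}\|Q(\cdot,t')f\|_{L_2H^{a+1/2}}
\le C\|f\|_{H^a}\qquad(0\le a\le s+1).
\end{equation}
By interpolation and density, $Q$ is bounded and strongly continuous on $X^r$
for $0<r<s+1$. For $r\le s$ we have
$\|k\dv_\Gamma V\|_r\le C\|V\|_{s+1}\|k\|_r$. Hence (i) follows from Duhamel's
formula and Gronwall's inequality.

Let $c=c_0$. We claim that
\begin{equation}\label{smooth}
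\|Q(t,t')f\|_{H^b}\le C(t-t')^{a-b}\|f\|_{H^a}\qquad(0\le a\le b\le s+1).
\end{equation}
If $0<b-a\le1/2$, then \eqref{en} bounds $Q(\cdot,t')f$ in $L_{1/(b-a)}H^b$. So
the asserted bound holds at some time in $(t',t)$, and \eqref{en} propagates it
to $t$. The general case follows by iteration.

Now let $r\in\{s-2,s-1\}$, $0<\theta<\min(1,r)$ and $f=P_jf$. We use
$\|g\|_{r+1}^2\le C\|g\|_{H^{r+1-\theta}}\|g\|_{H^{r+1+\theta}}$, and apply
\eqref{smooth} once with $a=b$ and once with $a=r-\theta$. This gives
\[
\|Q(t,t')f\|_{r+1}\le
C2^{j(r+1)}\min\{1,(2^j(t-t'))^{-1-\theta}\}\|f\|_{L_2}.
\]
The integral of the right side over $t>t'$ is at most $C2^{jr}\|f\|_{L_2}$.
Summation over $j$ and Duhamel's formula prove the assertion of (ii) for these
two values of $r$. Finally, $\Lambda^2\rho$ solves the same equation with right
side $\Lambda^2F-[\Lambda^2,V\cdot\nabla_\Gamma]\rho$. Since
$\Lambda^2=1-\Delta_\Gamma$, \eqref{prod} gives
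\[
\|[\Lambda^2,V\cdot\nabla_\Gamma]\rho\|_r\le C\|V\|_{s+1}\|\rho\|_{r+2}.
\]
Treating this term as a perturbation in Duhamel's formula, we obtain (ii) for
$r+2$.
\end{proof}

\section{The iteration scheme and the non-linear terms}\label{sec:4}

We have $J_h(H(\Gamma_t)\bn_t)\circ\Xi_h=A(h)\nabla_\Gamma^2h+A'(h)$, where $A$
and $A'$ are smooth functions of $(y,h,\nabla_\Gamma h)$ and
$A(0)\nabla_\Gamma^2h=(\Delta_\Gamma h)\bn$. By Lemma \ref{lem:ell}, the
operator $h\mapsto\gamma\bn\cdot S(0)((\Delta_\Gamma h)\bn)+c_0\Lambda h$ has
order zero. Therefore we can write
\begin{equation}\label{str}
V(h,m)=V_1(h)h+V_0(h,m),\qquad F(h,m)=F_1(h)h+F_0(h,m),\qquad F_1(0)=0 .
\end{equation}
By Lemma \ref{lem:ell} and \eqref{prod}, the following hold for both $r=s-1$ and
$r=s$, on the set where $\|h\|_{r+1}<\delta$ and $\|m\|_r\le L$.
\begin{itemize}
\item[(a)] $V_1$ and $F_1$ are bounded and Lipschitz continuous in $h$, with
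values in the operators from $X^{r+2}$ to $X^{r+1}$.
\item[(b)] $V_0$ and $F_0$, with values in $X^{r+1}$, and $G$, with values in
$X^r$, are bounded and Lipschitz continuous in $(h,m)$.
\end{itemize}
In this section and the next, $C_L$ may depend on $L$, whereas $C$ does not.

Let $L=2C_0B$, $\eta<\delta$, $\eta_0=\eta/(4C_0)$ and $T\le1$. Define
\[
\CU_T=\{(h,m)\mid \|h\|_{L_\infty X^{s+1}}\le\eta,\quad
\|h\|_{L_1X^{s+2}}\le\eta,\quad \|m\|_{L_\infty X^s}\le L\}.
\]
Given $(h,m)\in\CU_T$, we first find the new height $\rho$ from
\begin{equation}\label{it1}
\pd_t\rho+V(h,m)\cdot\nabla_\Gamma\rho+c_0\Lambda\rho=F(h,m),\qquad\rho(0)=h_0 .
\end{equation}
Following \cite{FS}, we then use $\rho$, rather than $h$, to find the new charge
$k$:
\begin{equation}\label{it2}
\pd_tk+\dv_\Gamma(kV(\rho,m))=G(\rho,m),\qquad k(0)=m_0 .
\end{equation}
We put $\Phi(h,m)=(\rho,k)$.

By (a) and (b) with $r=s$, every element of $\CU_T$ satisfies
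\begin{equation}\label{nl}
\|V\|_{L_1X^{s+1}}\le C\eta+C_LT,\quad
\|F\|_{L_1X^{s+1}}\le C\eta^2+C_LT,\quad
\|G\|_{L_1X^s}\le C_LT .
\end{equation}
Choose $\eta\le1$ with $C_0C\eta\le1/4$, and then $T$ with $C_0C_LT\le\eta/2$.
Lemma \ref{lem:tr}(ii) applies to \eqref{it1} and gives
\[
\|\rho\|_{L_\infty X^{s+1}}+\|\rho\|_{L_1X^{s+2}}
\le C_0(\eta_0+C\eta^2+C_LT)\le\eta .
\]
Thus $(\rho,m)\in\CU_T$, and \eqref{nl} holds for this pair too. Lemma
\ref{lem:tr}(i) gives $\|k\|_{L_\infty X^s}\le C_0(B+C_LT)\le L$. Hence $\Phi$
maps $\CU_T$ into itself.

\section{Differences of the non-linear terms and proof of local
well-posedness}\label{sec:5}

\subsection{Proof of Theorem \ref{thm:lwp}}

Let $(h_i,m_i)\in\CU_T$ and $(\rho_i,k_i)=\Phi(h_i,m_i)$ for $i=1,2$. A tilde
denotes the difference between the quantities with indices $1$ and $2$. We use
the distance
\[
d=\|\tilde h\|_*+L^{-1}\|\tilde m\|_{L_\infty X^{s-1}},\qquad
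\|\tilde h\|_*=\|\tilde h\|_{L_\infty X^s}+\|\tilde h\|_{L_1X^{s+1}} .
\]
By the Fatou property of the Besov norms, $\CU_T$ is complete for it. Write
\[
F_1(h_1)h_1-F_1(h_2)h_2=F_1(h_1)\tilde h+(F_1(h_1)-F_1(h_2))h_2,
\]
and likewise for $V_1$. Then (a) and (b) with $r=s-1$ give
\begin{equation}\label{diff}\begin{gathered}
\|\tilde V\|_{L_1X^s}\le C\|\tilde h\|_*+C_LTd,\qquad
\|\tilde F\|_{L_1X^s}\le C\eta\|\tilde h\|_*+C_LTd,\\
\|\tilde G\|_{L_1X^{s-1}}\le C_LTd .
\end{gathered}\end{equation}
The function $\tilde\rho$ solves the equation of Lemma \ref{lem:tr}(ii) with
drift $V(h_1,m_1)$, zero initial value and right side
$\tilde F-\tilde V\cdot\nabla_\Gamma\rho_2$. Since
$\|\nabla_\Gamma\rho_2\|_s\le C\eta$, we obtain
\begin{equation}\label{drho}
\|\tilde\rho\|_*\le(C\eta+C_LT)d .
\end{equation}
Similarly, $\tilde k$ solves the equation of Lemma \ref{lem:tr}(i) with drift
$V(\rho_1,m_1)$ and right side
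\[
G(\rho_1,m_1)-G(\rho_2,m_2)-\dv_\Gamma(k_2\hat V),\qquad
\hat V=V(\rho_1,m_1)-V(\rho_2,m_2).
\]
We have $\|\dv_\Gamma(k_2\hat V)\|_{s-1}\le CL\|\hat V\|_s$. Applying
\eqref{diff} to the pairs $(\rho_i,m_i)$, we find
\[
L^{-1}\|\tilde k\|_{L_\infty X^{s-1}}
\le C\|\tilde\rho\|_*+C_LT(\|\tilde\rho\|_*+d)\le(C\eta+C_LT)d .
\]
The order of the two steps is used here. With $h$ in \eqref{it2}, the first term
would be $C\|\tilde h\|_*$, which carries no small factor.

Decrease $\eta$, independently of $L$, and then $T$. Then $\Phi$ is a
contraction with constant $1/2$. Its fixed point solves \eqref{red}, and is
continuous in time by Lemma \ref{lem:tr}. For different initial data the same
estimates hold with the additional term
$C(\|\tilde h_0\|_s+\|\tilde m_0\|_{s-1})$, which gives the Lipschitz
dependence.

Finally, let two solutions in the stated class agree at a time $t_1$. On a
short interval starting at $t_1$ both satisfy the bounds which define $\CU_T$,
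for some $L$. The estimates above give $d\le d/2$ there, and uniqueness
follows. \qed

\subsection{Proof of Proposition \ref{prop:fix}}

Let $l\ge3$ be an integer. The maps $q\mapsto\CN(q\bE_\tau)\in H^{j+1}$ and
$q\mapsto[[\sigma\pd_\bn\phi]]\in H^j$ are Lipschitz continuous on bounded
subsets of $H^j$ for $j=l-1,l$. By \eqref{en}, the scheme \eqref{it2} with
$\rho=0$ and this velocity preserves a ball of $L_\infty H^l$ and contracts in
$L_\infty H^{l-1}$. The time $T$ depends only on $\|q_0\|_{H^l}$. This gives a
unique maximal $H^l$ solution.

Put $K=1+\|\bE_\pm\|_{L_\infty(\Gamma)}$ and $N=e+\|q\|_{H^l}$. Then
$\|q\|_{L_\infty}\le CK$ and $\|\bE_\pm\|_{H^l}\le CN$. Moser's product
inequality and \eqref{log} give
\[
\|V\|_{H^{l+1}}\le CKN,\qquad \|\nabla_\Gamma V\|_{L_\infty}\le CK^2\log N .
\]
The $H^l$ energy estimate is therefore
\[
N'\le C\bigl(\|\nabla_\Gamma V\|_{L_\infty}N
+\|q\|_{L_\infty}\|V\|_{H^{l+1}}+N\bigr)\le CK^2N\log N .
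\]
As in \cite{BKM}, the solution continues while $\int K^2dt$ is finite. This
condition does not involve $l$. So the solution is smooth on its whole interval
of existence, and \eqref{blow} holds if $T_*<\infty$. \qed

\section{Blow-up for the free boundary problem}\label{sec:6}

\subsection{Energy and dissipation}

We record two facts about \eqref{redfix}. Write $\phi=\phi^0+\phi^q$, where
$\phi^0$ is the potential for $q=0$. Define
\[
\CE=\int_\Gamma q\bigl(\tfrac12\phi^q+\phi^0\bigr),\qquad
\CD=\int_\Gamma q\bE_\tau\cdot V=\int_\Omega\frac\mu2|\bD(\bv)|^2 .
\]
The map $q\mapsto\phi^q|_\Gamma$ is symmetric and nonnegative. Hence
\begin{equation}\label{energy}
\CE'=\int_\Gamma\phi\,\pd_tq=-\CD-\int_\Gamma[[\sigma\pd_\bn\phi]]\,\phi .
\end{equation}
Next, a tangent field $W$ has a solenoidal extension $\bw\in H^1_0(\Omega)$ with
$\|\nabla\bw\|_{L_2}\le C\|W\|_{H^{1/2}}$. Testing the Stokes equations with
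$\bw$ gives
\begin{equation}\label{dual}
\Bigl|\int_\Gamma q\bE_\tau\cdot W\Bigr|
=\Bigl|\int_\Omega\frac\mu2\bD(\bv):\bD(\bw)\Bigr|
\le C(\max\mu_\pm)^{1/2}\,\CD^{1/2}\|W\|_{H^{1/2}},
\end{equation}
where $C$ depends only on $\Gamma$ and $\Omega$.

\subsection{Proof of Theorem \ref{thm:flat}}

Let $q$ be the solution of \eqref{redfix} on $[0,T_*)$. Since $\eps_+=\eps_-$,
the potential is even in $x_3$. So $\bn\cdot[[\bT_M(\bE)\bn]]=0$, and the force
$\bg=q\bE_\tau$ is tangential. Since $\mu_+=\mu_-$, the flow which it drives is
mirror symmetric, and so has $v_3=0$ on $\Gamma$. Thus $(h,m)=(0,q)$ solves
\eqref{red}. By Theorem \ref{thm:lwp} it is the solution of the free boundary
problem. It remains to show that $T_*<\infty$.

By uniqueness nothing depends on $x_2$, and we take integrals per unit length in
$x_2$. Evenness gives $q=-2\eps\pd_3\phi|_{x_3=+0}$ and
$[[\sigma\pd_\bn\phi]]=\lambda q$, with $\lambda=(\sigma_++\sigma_-)/(2\eps)$.
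Therefore
\begin{equation}\label{flat}
\pd_tq+\pd_1(qV_1)=-\lambda q,\qquad \CE'=-\CD-2\lambda\CE,
\end{equation}
where $V_1$ is now the first component of $V$. The charge of every material
interval is multiplied by $e^{-\lambda t}$. So $q$ has mean zero, and
$\max_{a,b}|\int_a^bq\,dx_1|=e^{-\lambda t}M_0$.

The function $f=\pd_1\phi-i\pd_3\phi$ is holomorphic in $w=x_1+ix_3$ on
$\Sigma=\BT\times(0,1)$. Write $f^2=\sum a_je^{ijw}$. On $x_3=1$ we have
$f^2=-(\pd_3\phi)^2$, which is real. Hence $a_{-j}=\bar a_je^{-2j}$. On $x_3=0$
we have $\im f^2=q\,\pd_1\phi/\eps$, and the $j$th Fourier coefficient of this
function is $a_j(1-e^{-2j})/(2i)$. By \eqref{dual},
\[
\|f^2-a_0\|_{L_2(\Sigma)}^2\le C\sum_{j\ge1}\frac{|a_j|^2}{j}
\le C\eps^{-2}\|q\,\pd_1\phi\|_{H^{-1/2}}^2\le C\eps^{-2}\mu\CD .
\]
The mean of $\pd_3\phi$ in $x_1$ does not depend on $x_3\in(0,1)$, so it is
zero. Thus $f$ vanishes at some point of $x_3=1$. Evaluating the series there
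gives $|a_0|\le2\sum_{j\ge1}|a_j|e^{-j}$. We conclude that
\begin{equation}\label{L4}
\int_\Sigma|\bE|^4=\|f^2\|_{L_2(\Sigma)}^2\le C\eps^{-2}\mu\CD .
\end{equation}

The harmonic conjugate $\psi$ of $\phi$ is periodic in $x_1$. It satisfies
$|\nabla\psi|=|\bE|$ in $\Sigma$, and $q=2\eps\pd_1\psi$ on $x_3=0$. Morrey's
inequality bounds the oscillation of $\psi$ by
$C\|\nabla\psi\|_{L_4(\Sigma)}$. Hence \eqref{L4} yields
\[
e^{-4\lambda t}M_0^4\le C_*\eps^2\mu\,\CD(t).
\]
By \eqref{flat},
$(e^{2\lambda t}\CE)'\le-e^{-2\lambda t}M_0^4/(C_*\eps^2\mu)$. Since $\CE\ge0$,
integration gives
\[
1-e^{-2\lambda t}\le C_*\eps\mu(\sigma_++\sigma_-)\CE_0/M_0^4
\qquad(0\le t<T_*).
\]
The right side is less than $1$ by \eqref{large}. So $T_*<\infty$, and
Proposition \ref{prop:fix} gives \eqref{blow}. \qed

\section{Blow-up for the spherical drop}\label{sec:7}

\subsection{The charge equation on the sphere}

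Put $z=x_3$, $R=|x|$ and $\bar\eps=\eps_++\eps_-$. We divide $q$ and $\phi$ by
$E_\infty$, and $V$ by $E_\infty^2$. The applied field then has unit strength,
and the convection term in \eqref{redfix} and the term $\CD$ in \eqref{energy}
acquire the factor $E_\infty^2$. All constants in this section depend only on
$\eps_\pm$, $\sigma_\pm$ and $\mu_\pm$, unless indicated.

Let $\phi_j$ be the component of degree $j$ of $\phi|_\Gamma$ in spherical
harmonics. Separation of variables gives
\begin{equation}\label{sep}
q=\sum_{j\ge0}(\bar\eps j+\eps_-)\phi_j+3\eps_-z,\qquad
[[\sigma\pd_\bn\phi]]
=\sum_{j\ge0}((\sigma_++\sigma_-)j+\sigma_-)\phi_j+3\sigma_-z .
\end{equation}
Hence $\phi^0=-az$ on $\Gamma$, with $a=3\eps_-/(\eps_++2\eps_-)<3$, and
\begin{equation}\label{sph}
\pd_tq+E_\infty^2\dv_\Gamma(qV)+\lambda q=-\beta\phi^q-bz,
\end{equation}
where
\[
\lambda=\frac{\sigma_++\sigma_-}{\bar\eps},\qquad
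\beta=\frac{\sigma_-\eps_+-\sigma_+\eps_-}{\bar\eps},\qquad b=(3-a)\beta .
\]

\begin{proof}[Proof of Theorem \ref{thm:drop}{\rm(i)}]
On harmonics of degree $j$, the operator $q\mapsto\lambda q+\beta\phi^q$ is
multiplication by $((\sigma_++\sigma_-)j+\sigma_-)/(\bar\eps j+\eps_-)\ge c$.
Also $\|V\|_{H^5}\le C(1+\|q\|_{H^4})^2$. So $N=\|q\|_{H^4}$ satisfies
\[
N'\le-cN+C+CE_\infty^2(1+N)^3,\qquad N(0)=0 .
\]
For small $E_\infty$ it stays bounded, and Proposition \ref{prop:fix} gives
$T_*=\infty$.
\end{proof}

We shall need the kernel in $\phi^q(x)=\int_\Gamma\CG(x,x')q(x')$. Let $P$ be
the Poisson kernel of the unit ball. By \eqref{sep},
\[
\CG(x,x')=\frac1{\bar\eps}\int_0^1\theta^{\eps_-/\bar\eps-1}P(\theta x,x')\,d\theta
\quad(R\le1),\qquad \CG(x,x')=R^{-1}\CG(x/R^2,x')\quad(R\ge1).
\]
In particular $\CG\ge0$, and its integral over $\Gamma$ in either variable is
$1/\eps_-$. Thus
\begin{equation}\label{L1}
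\|\phi^q\|_{L_1(\Gamma)}\le\|q\|_{L_1}/\eps_- .
\end{equation}
For $R\le1$ we have $3|\theta x-x'|\ge1-\theta+|x-x'|$. We also have
$|\nabla^jP(x,x')|\le C|x-x'|^{-2-j}$ for $j=0,1$. Integration in $\theta$ and
the reflection formula give
\begin{equation}\label{ker}
|\nabla_x\CG(x,x')|\le C|x-x'|^{-2}\qquad(R\le3,\ R\ne1).
\end{equation}
Finally, $\CG$ depends only on $R$ and $\omega=x\cdot x'/R$. On the plane $z=0$
we therefore have $\pd_z\CG=x_3'\,\pd_\omega\CG/R$. Here $\pd_\omega\CG$ is
$O(R)$ at the origin and $O(R^{-2})$ at infinity. So for each $\kappa_0>0$,
\begin{equation}\label{far}
|\pd_z\CG(x,x')|\le C_{\kappa_0}|x_3'|(1+R)^{-3}\qquad
(z=0,\ |\log R|\ge\kappa_0).
\end{equation}

\subsection{A lower bound for the electric force}

Let $r=(x_1^2+x_2^2)^{1/2}$ and $w=r+iz$, and write $\log w=\zeta=\xi+i\alpha$.
On $\Gamma$ the angle $\alpha$ is the latitude. Let $\be_\alpha$ be the unit
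tangent pointing north. For $0<\kappa\le1/4$ define the tangent field
\[
W_\kappa=-v_\kappa(\alpha)\be_\alpha
=-\frac{2\kappa z}{\sinh^2\kappa+z^2}\nabla_\Gamma z,\qquad
v_\kappa(\alpha)=\frac{2\kappa\sin\alpha\cos\alpha}{\sinh^2\kappa+\sin^2\alpha}.
\]
It is smooth, it points towards the equator, and $|v_\kappa|\le1$. Direct
integration gives $\|W_\kappa\|_{L_2}^2\le C\kappa$ and
$\|W_\kappa\|_{H^1}^2\le C/\kappa$. Hence
\begin{equation}\label{Wnorm}
\|W_\kappa\|_{H^{1/2}}\le C .
\end{equation}

\begin{lem}\label{lem:key}
There is a neighbourhood $\CP\subset\BR^3$ of the two poles with the following
property. Let $q\in C^\infty(\Gamma)$ be axisymmetric and odd in $z$. Put
$Z(r)=-\pd_z\phi^q|_{z=0}$. Then for $0<\kappa\le1/4$,
\begin{equation}\label{key}
-\int_\Gamma q\nabla_\Gamma\phi^q\cdot W_\kappa\ge
c\kappa\Bigl(Z(e^{-\kappa})^2+Z(e^{\kappa})^2+\int_\CP|\nabla\phi^q|^2dx\Bigr)
-C\log\frac1\kappa\ \|q\|_{L_1}^2 .
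\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: an identity.} We work in the half plane $r>0$, with area element
$dA$. Let $f=\pd_r\phi^q-i\pd_z\phi^q$. For $|w|\ne1$, Laplace's equation reads
$\bar\pd f=-(f+\bar f)/(4r)$. Since $\bar\pd r=1/2$, this gives
\begin{equation}\label{hopf}
\bar\pd(rf^2)=-\tfrac12|f|^2 .
\end{equation}
Introduce the rational function
\[
W(w)=\kappa w\bigl(\coth(\zeta-\kappa)+\coth(\zeta+\kappa)\bigr)
=\frac{2\kappa w(w^4-1)}{w^4-2w^2\cosh2\kappa+1}.
\]
On the unit circle $W=-iwv_\kappa$, so it extends $W_\kappa$. Its poles in $r>0$
are $w_0=e^{\pm\kappa}$, with residues $\kappa w_0^2$. Let $0\le\chi\le1$ be a
smooth function of $|w|$, equal to $1$ for $|\xi|\le1/2$ and to $0$ for
$|\xi|\ge3/4$.

We apply the Cauchy--Pompeiu formula to $\Psi=rf^2\chi W$ in $|w|<1$ and in
$|w|>1$. The axis contributes nothing, because $r=0$ there. On the circle
$fw=\pd_R\phi^q-i\pd_\alpha\phi^q$, and therefore
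\[
\im(\Psi\,dw)=\im\bigl(r(fw)^2v_\kappa\bigr)d\alpha
=-2r\,\pd_R\phi^q\,\pd_\alpha\phi^q\,v_\kappa\,d\alpha .
\]
Multiply the two formulas by $\eps_\pm$, add, and take imaginary parts. Since
$[[\eps\pd_R\phi^q]]=q$, the boundary terms sum to
$-2\int rq\,\pd_\alpha\phi^q\,v_\kappa\,d\alpha$. The left side $I$ of \eqref{key}
equals $2\pi\int rq\,\pd_\alpha\phi^q\,v_\kappa\,d\alpha$. As $\phi^q$ is odd in
$z$, we have $f(w_0)^2=-Z(w_0)^2$. Using \eqref{hopf}, we arrive at
\begin{equation}\label{id}\begin{aligned}
I={}&2\pi^2\kappa\bigl(\eps_+e^{-3\kappa}Z(e^{-\kappa})^2
 +\eps_-e^{3\kappa}Z(e^{\kappa})^2\bigr)\\
&+\pi\int\eps|f|^2\chi\re W\,dA-2\pi\re\int\eps rf^2W\,\bar\pd\chi\,dA .
\end{aligned}\end{equation}
On the support of $\bar\pd\chi$ we have $|W|\le C$, and $|f|\le C\|q\|_{L_1}$ by
\eqref{ker}. So the last term is at most $C\|q\|_{L_1}^2$ in absolute value.

\emph{Step 2: near the poles of the sphere.} The function $W/\kappa$ is
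holomorphic and bounded near $w=\pm i$, uniformly in $\kappa$. It is purely
imaginary on $r=0$. So $\re W/(\kappa r)$ is smooth there, uniformly in $\kappa$.
On the circle $\re W=v_\kappa\sin\alpha\ge0$, and hence $\re W/(\kappa r)$ has the
value $2/\cosh^2\kappa>1$ at $\pm i$. We can thus choose $\CP=\{|w\mp i|<r_0\}$,
independent of $\kappa$, on which $\chi=1$ and $\re W\ge\kappa r/2$. The
contribution of $\CP$ to the second line of \eqref{id} is at least
$c\kappa\int_\CP|\nabla\phi^q|^2dx$.

\emph{Step 3: the remaining region.} Let $w\in\operatorname{supp}\chi$ lie outside
$\CP$. We use
\[
\coth(\zeta\mp\kappa)-\coth(i\alpha\mp\kappa)
=\frac{-\sinh\xi}{\sinh(\zeta\mp\kappa)\sinh(i\alpha\mp\kappa)} .
\]
We also use $|\sinh\zeta'|\ge c|\zeta'|$ for $|\im\zeta'|\le\pi/2$, and
$|i\alpha\mp\kappa|\ge\kappa$. Since $\re W(e^{i\alpha})\ge0$ and
$|v_\kappa|\le1$, it follows that
\begin{equation}\label{neg}
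-\re W(w)\le|W(w)-W(e^{i\alpha})|\le C|\xi|\sum_\pm|\zeta\mp\kappa|^{-1}.
\end{equation}
Let $x'\in\Gamma$ have latitude $\alpha'$, and put $w'=e^{i\alpha'}$. The average
of $|x-x'|^{-2}$ over the longitude of $x'$ is $|w-w'|^{-1}|w+\bar w'|^{-1}$.
Outside $\CP$ we have $|w+\bar w'|\ge c$. By \eqref{ker} and the Schwarz
inequality,
\[
|f(w)|^2\le C\Bigl(\int_\Gamma\frac{|q(x')|}{|\zeta-i\alpha'|}\Bigr)^2
\le C\|q\|_{L_1}\int_\Gamma\frac{|q(x')|}{|\zeta-i\alpha'|^2}.
\]
Multiply by \eqref{neg} and use $|\xi|\le|\zeta-i\alpha'|$. Because
$|i\alpha'\mp\kappa|\ge\kappa$,
\[
\iint_{|\xi|\le1,\ |\alpha|\le\pi/2}
\frac{d\xi\,d\alpha}{|\zeta-i\alpha'|\,|\zeta\mp\kappa|}\le C\log\frac1\kappa .
\]
Hence this region contributes at least $-C\log(1/\kappa)\|q\|_{L_1}^2$ to
\eqref{id}. This proves \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:drop}(ii)}

The hypothesis means that $\beta>0$ and $b>0$. Put $t_0=E_\infty^{-1/2}\le1/2$,
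and suppose that $T_*>2t_0$. We shall reach a contradiction when $t_0$ is small.

By uniqueness, $q$ is axisymmetric and odd in $z$, and $V$ is mirror symmetric.
In particular no charge is convected across the equator. Let
$\Gamma_N=\Gamma\cap\{z>0\}$, and let $q^+=\max(q,0)$.

\emph{Step 1: the charge.} By \eqref{sph} and \eqref{L1},
\[
\frac d{dt}\|q\|_{L_1}\le C\|q\|_{L_1}+C,\qquad
\frac d{dt}\int_{\Gamma_N}q^+\le C\|q\|_{L_1}.
\]
The second inequality uses $-bz\le0$ on $\Gamma_N$. The function
$M=-\int_{\Gamma_N}q$ satisfies
$M'+\lambda M=\pi b+\beta\int_{\Gamma_N}\phi^q$. For $t\le2t_0$ we therefore
have
\begin{equation}\label{mass}
\|q\|_{L_1}\le Ct,\qquad \int_{\Gamma_N}q^+\le Ct^2,\qquad M\ge\pi bt-Ct^2 .
\end{equation}
These bounds do not depend on $E_\infty$.

\emph{Step 2: a time of small dissipation.} By \eqref{sep},
\[
-\int_\Gamma[[\sigma\pd_\bn\phi]]\phi
\le-\sigma_-\int_\Gamma(\phi^2+3z\phi)\le C .
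\]
So \eqref{energy} gives $\CE'\le-E_\infty^2\CD+C$. Moreover $\CE(0)=0$ and
$\CE\ge-a\|q\|_{L_1}\ge-Ct$. Hence $E_\infty^2\int_0^{2t_0}\CD\,dt\le Ct_0$.
There is thus a time $t\in[t_0,2t_0]$, which we now fix, with
\[
\CD(t)\le CE_\infty^{-2}\le Ct^4 .
\]
By \eqref{dual} and \eqref{Wnorm}, $|\int_\Gamma q\bE_\tau\cdot W_\kappa|\le Ct^2$
for all $\kappa\le1/4$.

We have $\bE_\tau=-\nabla_\Gamma\phi^q+a\cos\alpha\,\be_\alpha$ and
$-q=|q|-2q^+$. By \eqref{mass}, the applied field contributes
\[
-2a\int_{\Gamma_N}q\,v_\kappa\cos\alpha
\ge2a\int_{\Gamma_N}|q|\,v_\kappa\cos\alpha-Ct^2
\]
to this integral. Lemma \ref{lem:key} bounds the other part from below. We obtain
\begin{equation}\label{main}
\kappa\Bigl(Z(e^{-\kappa})^2+Z(e^{\kappa})^2+\int_\CP|\nabla\phi^q|^2dx\Bigr)
+\int_{\Gamma_N}|q|\,v_\kappa\cos\alpha\le Ct^2\log\frac1\kappa .
\end{equation}

\emph{Step 3: little charge lies away from the equator.} With $\kappa=1/4$,
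\eqref{main} gives
\begin{equation}\label{quarter}
\int_\CP|\nabla\phi^q|^2dx+\int_{\Gamma_N}|q|\,z\,r^2\le Ct^2 .
\end{equation}
Let $B_\ell$ be the ball of radius $\ell=t^{2/5}$ about the north pole. For small
$t$ we have $B_{2\ell}\subset\CP$. Take a cut-off function $0\le\chi_\ell\le1$
supported in $B_{2\ell}$, equal to $1$ on $B_\ell$, with
$|\nabla\chi_\ell|\le C/\ell$. Then
\[
\Bigl|\int_\Gamma q\chi_\ell\Bigr|
=\Bigl|\int_{\BR^3}\eps\nabla\phi^q\cdot\nabla\chi_\ell\,dx\Bigr|
\le Ct\ell^{1/2}.
\]
By \eqref{mass}, $\int_{\Gamma\cap B_\ell}|q|\le C(t\ell^{1/2}+t^2)$. On
$\Gamma_N\setminus B_\ell$ we have $r\ge c\ell$, and there we use
\eqref{quarter}. Altogether,
\begin{equation}\label{away}
\int_\Gamma|q|\,|z|\le C(t\ell^{1/2}+t^2\ell^{-2})\le Ct^{6/5}.
\end{equation}

\emph{Step 4: the flux through the equatorial plane.} Since $q$ is odd,
$\nabla\phi^q=O(R^{-3})$ at infinity. Gauss's law in the half space $z>0$ gives
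\[
M=2\pi\int_0^\infty\eps Z(r)\,r\,dr .
\]
Let $0<\kappa_0\le1/4$. For $|\log r|\le\kappa_0$ we estimate $Z$ by \eqref{main}.
For the other values of $r$ we use \eqref{far} and \eqref{away}. This yields
\[
M\le Ct\int_0^{\kappa_0}\Bigl(\frac{\log(1/\kappa)}{\kappa}\Bigr)^{1/2}d\kappa
+C_{\kappa_0}t^{6/5}.
\]
The integral converges. Fix $\kappa_0$ so small that the first term is at most
$\pi bt/2$. By \eqref{mass},
\[
\pi b/2\le Ct+C_{\kappa_0}t^{1/5}.
\]
Since $t\le2E_\infty^{-1/2}$, this is false when $E_\infty$ is large. Hence
$T_*\le2E_\infty^{-1/2}$, and Proposition \ref{prop:fix} gives \eqref{blow}. \qed

\end{document}
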